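# Highly clustered networks with any prescribed degree distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the growth and deactivation model of Klemm and Eguíluz, each new node links to $m$ active nodes, and one node is then forgotten with probability proportional to a weight $w(k)$ of its in-degree. The choice $w=1/(a+k)$ yields a power law in a mean-field approximation. We determine, for every $m$ and without approximation, which in-degree distributions this mechanism can generate. In the stationary regime they are precisely those with full support and mean $m$. We also introduce a sequential deactivation rule that is solvable for every $m$ and whose parameters correspond one-to-one to these distributions. As a consequence, deactivation can produce exactly linear preferential attachment and the exact Barabási–Albert degree distribution at any finite $m$. For $m\ge2$ and each degree exponent $\gamma>2$, the attainable clustering coefficients fill the open interval between the value for the regular lattice and 1.

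---

Citation and collaboration networks have broad degree distributions and many triangles, and their old nodes eventually stop receiving links. Klemm and Eguíluz [1] showed that one mechanism, the deactivation of nodes, can account for all three observations. They assumed a deactivation probability inversely proportional to the degree, and noted that the true dependence might be different. This leaves open which networks deactivation can produce at all. The question is not settled by their rate equation, because the active nodes compete with each other and their number is small in applications.

Here we answer this question for the degree distribution, the attachment rate, the age distribution and the clustering coefficient. First, we prove that in the original dynamics a suitable weight function generates any in-degree distribution with full support and the correct mean. Second, we give a rule for which the stationary state and the degree distribution can be written down for every $m$. Third, we use these results to make the approximate predictions of Ref. [1] exact and to find the full range of the clustering.

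## Previous models

Linear preferential attachment [2] leads to a degree distribution that is known exactly [3,4]. Other distributions can be obtained by changing the attachment kernel [4,5]. These mechanisms do not include the forgetting of old nodes. Static constructions can prescribe both degrees and clustering [6], but they do not describe growth.

The analysis of the deactivation model in Ref. [1] treats the normalization of the deactivation probabilities as a constant and the degree as continuous. It predicts the exponent $\gamma=2+a/m$ and an attachment rate proportional to $a+k$. For $a=m$ the predicted clustering tends to $5/6$ at large $m$ [1,7]. Vázquez et al. [8] showed that the approximation fails at finite $m$, and they solved the case in which just two nodes compete for deactivation. With the order of steps used below this is $m=1$, where the exponent is $1+a$ instead of $2+a$. Later variants [9,10] are also analyzed by rate equations. We know of no published exact scale-free degree distribution for a deactivation model with general $m$, and of no characterization of the attainable distributions.

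Our arguments are related to the mathematics of juggling, since the lifetimes of the nodes can be read as the throws of a pattern with $m$ balls. The mean throw of a periodic pattern equals the number of balls [11]. Conversely, by a theorem of Hall [12], any finite list of throws with integer mean can be arranged into a periodic pattern. Such an arrangement is planned globally and does not provide a random rule based on current degrees.

Ayyer et al. [13] found juggling chains with product-form stationary laws, whose factors depend on numbers of empty sites. Our check of stationarity is a telescoping argument of the same kind as theirs. The law that we obtain is known in statistics as conditional Poisson sampling [14], and it also occurs in the inhomogeneous PushTASEP [15].

## Growth and deactivation model

Fix $m\ge1$. Start with $m$ active nodes, each linked to all older ones. Every time step consists of three operations [1]:

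1. A new node sends one link to each of the $m$ active nodes.
2. The new node becomes active.
3. One of the $m+1$ active nodes is deactivated permanently.

The in-degree of an active node equals its age. Just before operation 3, the new node has in-degree 0, and the other active nodes have distinct in-degrees forming an $m$-element set $A\subset\{1,2,\dots\}$. A *rule* assigns a probability $p(j|A)>0$ to the deactivation of the node with in-degree $j\in A\cup\{0\}$. The next state is

$$A'=\big((A\cup\{0\})\setminus\{j\}\big)+1 . \tag{1}$$

This Markov chain is irreducible. Deactivating the oldest node $m$ times leads from any state to $\{1,\dots,m\}$. From there, any $A$ is reached in $\max A$ steps: keep the new nodes that are to have ages in $A$, each time deactivating a starting node, and deactivate all other new nodes at once. We call a rule *stationary* if the chain has a stationary law $\rho$, which is then unique and positive.

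We study two families of rules.

**Weighted rule.** Given weights $w(k)>0$, normalized by $w(0)=1$, let

$$p(j|A)=\frac{w(j)}{W(A)},\qquad W(A)=1+\sum_{k\in A}w(k). \tag{2}$$

The model of Ref. [1] is the case $w(k)=a/(a+k)$.

**Sequential rule.** Given numbers $0<q(k)<1$ for $k\ge1$, inspect the nodes of $A$ from oldest to youngest. An inspected node of in-degree $k$ is deactivated with probability $q(k)$, which ends the inspection. If all pass, the new node is deactivated. With $r=1-q$,

$$p(j|A)=q(j)\prod_{k\in A,\;k>j}r(k)\quad(j\in A),\qquad p(0|A)=\prod_{k\in A}r(k). \tag{3}$$

## Degree distribution

For a stationary rule, let $G(k)=\rho(k\in A\cup\{0\})$, and let $N(k)$ be the stationary probability that the deactivated node has in-degree $k$. By the ergodic theorem, the fraction of nodes with in-degree $k$ converges almost surely to $N(k)$. Equation (1) and $|A|=m$ give

$$G(0)=1,\qquad G(k+1)=G(k)-N(k),\qquad \sum_{k\ge1}G(k)=m . \tag{4}$$

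Thus $N$ is a probability distribution with tail $G(k)=\sum_{j\ge k}N(j)$ and mean $m$, and all $N(k)$ are positive. We call any distribution on $\{0,1,\dots\}$ with these properties *admissible*. Its hazard rate is $h(k)=N(k)/G(k)$, so that $G(k+1)=[1-h(k)]\,G(k)$.

### The weighted rule

Admissibility turns out to be the only restriction.

**Theorem 1.** *For every $m\ge1$, a distribution $N$ is the in-degree distribution of a stationary weighted rule if and only if it is admissible. If moreover $h(k)<1/(m+1)$ for all large $k$, the weights can be chosen so that*

$$h(k)\le w(k)\le \mathrm{const}\cdot h(k)\qquad\text{for all }k .$$

If $N(k)\sim\mathrm{const}\cdot k^{-\gamma}$, then $h(k)\sim(\gamma-1)/k$. Every admissible scale-free distribution is therefore generated by weights of order $1/k$.

Only sufficiency remains to be shown. We write $N,G,h$ for the target and $N_w,G_w,h_w$ for the quantities generated by $w$. For $k\ge1$, $h_w(k)$ is the mean of $w(k)/W(A)$ conditional on $k\in A$. Hence

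$$\frac{w(k)}{(m+1)\sup w}\le h_w(k)<w(k). \tag{5}$$

We will use a standard fact several times. If the transition probabilities of a sequence of chains converge and their stationary laws are tight, then a subsequence of these laws converges in total variation to a stationary law of the limiting chain.

The main difficulty is that a large weight need not imply a large hazard rate, since a node can be shielded by another node of still larger weight. The following lemma controls this effect.

**Lemma.** *Let $w_n$ be stationary weighted rules whose laws $\rho_n$ are tight. Suppose that $\liminf_n w_n(k)>0$ for each $k$, that $\liminf_n N_{w_n}(0)>0$, and that $\liminf_n G_{w_n}(K+1)>0$. Then $w_n(1),\dots,w_n(K)$ are bounded in $n$.*

*Proof.* Suppose not. Pass to a subsequence along which $\rho_n\to\rho$, all $p_n(j|A)$ converge, and each $w_n(k)$ converges in $(0,\infty]$, with an infinite limit for some $k\le K$. Let $B$ be the set of degrees with infinite limiting weight, and let $b=\min B$. Then $1\le b\le K$.

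The law $\rho$ is stationary for the limiting chain, which has two properties. If $A$ meets $B$, the deactivated degree lies in $B$. Otherwise, all $m+1$ candidates have positive probability.

Let $J(A)$ count the elements of $A$ greater than $b$. By Eq. (1),

$$J(A')=J(A)+\mathbf 1\{b\in A\}-\mathbf 1\{j\ge b\}.$$

If $b\in A$, then $j\in B$ and so $j\ge b$. Thus $J$ never increases. By stationarity, it is almost surely constant in time.

From a state with $J\ge1$ that does not meet $B$, the value of $J$ would decrease with positive probability. Such states therefore have $\rho(A)=0$. It follows that on the event $J\ge1$, no node of in-degree less than $b$ is ever deactivated. After $b$ steps on this event, $A$ contains $1,\dots,b$ and at least one larger element.

The event has positive probability, because $\rho(K+1\in A)>0$. Hence $m>b$. But then every $m$-element set has $J\ge1$, so in-degree 0 is never deactivated. This contradicts $\liminf_n N_{w_n}(0)>0$. ∎

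*Proof of Theorem 1.* Put $s_L=m/\sum_{k=1}^LG(k)$. Since $s_L\to1$ and $G(1)<1$, we may take $L>m$ so large that $s_LG(1)<1$.

*Step 1: a finite family of rules.* For $R\ge1$, consider the box $h(k)\le w(k)\le R$, $1\le k<L$. Extend each point of the box by

$$w(0)=1,\qquad w(k)=\max_{0\le j<L}w(j)\quad(k\ge L).$$

A node of in-degree at least $L$ has the largest weight, so it is deactivated with probability at least $1/(m+1)$ in every step. For $k\ge L$, the probability that $k\in A$ is therefore at most $[m/(m+1)]^{k-L}$ at all times. The laws of the irreducible chain are thus tight, and the rule is stationary. For the same reason,

$$\sum_{k>L}G_w(k)\le m\,G_w(L). \tag{6}$$

For fixed $L$ the geometric bound is uniform in $w$ and $R$. By the fact above and the uniqueness of the stationary law, each $h_w(k)$ is a continuous positive function on the box.

*Step 2: a fixed point.* Define

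$$T_k(w)=\min\Big\{R,\ \frac{w(k)\,h(k)}{h_w(k)}\Big\},\qquad 1\le k<L .$$

By (5), $T$ maps the box into itself. Brouwer's theorem gives a fixed point. At this point $h_w(k)\le h(k)$ for $1\le k<L$, with equality whenever $w(k)<R$. Setting $\lambda=G_w(1)/G(1)$, we obtain

$$G_w(k)\ge\lambda\,G(k),\qquad 1\le k\le L. \tag{7}$$

*Step 3: removing the bound $R$.* Summing (7) and using (4) gives $\lambda\le s_L$. Therefore

$$N_w(0)=1-\lambda G(1)\ge 1-s_LG(1)>0 .$$

Equations (4) and (6) also give $m\le(L+m)\,G_w(1)$. Together with (7), this yields

$$G_w(L)\ge\frac{m}{L+m}\,\frac{G(L)}{G(1)}>0 .$$

Neither bound depends on $R$. The Lemma with $K=L-1$ shows that the fixed points remain bounded as $R\to\infty$. For large $R$ no coordinate equals $R$, and we obtain weights $w_L$ satisfying

$$h_{w_L}(k)=h(k)\quad(1\le k<L),\qquad G_{w_L}(k)=\lambda_LG(k)\quad(1\le k\le L).$$

*Step 4: the limit $L\to\infty$.* By (4) and (6),

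$$\lambda_L\sum_{k=1}^LG(k)\;\le\; m\;\le\;\lambda_L\Big[\sum_{k=1}^LG(k)+mG(L)\Big].$$

Hence $\lambda_L\to1$, and $G_{w_L}\to G$ pointwise. All these sequences have the same sum, so the convergence also holds in $\ell^1$. Since the probability of $\max A>K$ is at most $\sum_{k>K}G_{w_L}(k)$, the stationary laws are tight.

The Lemma now applies for every $K$. Along a subsequence, $w_L(k)$ converges for each $k$ to a finite limit $w(k)\ge h(k)$. The limiting weighted rule is stationary and has $G_w=G$.

*Step 5: the size of the weights.* Suppose that $D=\{k\ge1:h(k)\ge1/(m+1)\}$ is finite. The maximum of $w_L$ is attained at some $k<L$. If $k\ge1$, then (5) gives $h(k)=h_{w_L}(k)\ge1/(m+1)$, so $k\in D$.

By Step 4, the weights $w_L$ are bounded on $D\cup\{0\}$ uniformly in $L$. Hence $\sup w<\infty$, and (5) gives the stated bound. ∎

### The sequential rule

Theorem 1 gives no formula for the weights. The sequential rule can be solved explicitly. Define

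$$g(1)=1,\qquad g(k+1)=r(k)\,g(k),\qquad e_n=\sum_{|A|=n}\ \prod_{k\in A}g(k).$$

Thus $e_n$ is the $n$th elementary symmetric function of $g$, with $e_0=1$ and $e_{-1}=0$. A superscript lists indices omitted from the sum.

**Theorem 2.** *The sequential rule is stationary if and only if $\sum_kg(k)<\infty$. In that case*

$$\rho(A)=\frac1{e_m}\prod_{k\in A}g(k),\qquad N(0)=\frac{e_m^{(1)}}{e_m},\qquad N(k)=q(k)\,g(k)\,\frac{e_{m-1}^{(k,k+1)}}{e_m}\quad(k\ge1). \tag{8}$$

*Every admissible distribution is generated by exactly one stationary sequential rule, and this rule satisfies*

$$h(k)\le q(k)\le\frac{h(k)}{1-G(k+1)}\qquad(k\ge1). \tag{9}$$

*Proof. Stationary law.* A node of in-degree $k\geq1$ is deactivated with probability at most $q(k)$. A stationary rule therefore has $G(k)\ge G(1)g(k)$, and $g$ is summable.

Conversely, assume that $g$ is summable and put $\mu(A)=\prod_{k\in A}g(k)$. We check that the total flow of $\mu$ into each state $A'$ equals $\mu(A')$.

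If $1\notin A'$, the only predecessor is $A=A'-1$, with the new node deactivated. The flow is $\prod_{k\in A}g(k)r(k)=\mu(A')$.

Otherwise $A'=\{1\}\cup(S+1)$ with $|S|=m-1$. The predecessors are the sets $S\cup\{j\}$ with $j\ge1$, $j\notin S$, and the flow is

$$\mu(S)\sum_{j\notin S}g(j)\,q(j)\prod_{k\in S,\;k>j}r(k).$$

Let $\phi(j)=g(j)\prod_{k\in S,\,k\ge j}r(k)$. For $j\notin S$, the difference $\phi(j)-\phi(j+1)$ is the $j$th term of the sum. For $j\in S$, the difference is zero. Since $\phi(j)\to0$, the sum equals $\phi(1)=\prod_{k\in S}r(k)$. The flow is again $\mu(A')$, which proves the formula for $\rho$.

*Degree distribution and bounds.* The formula for $N(0)$ is $\rho(1\notin A)$. For $k\ge1$, abbreviate $E_n=e_n^{(k,k+1)}$. The probabilities that $A$ contains neither of $k,k+1$, only $k$, only $k+1$, or both are

$$\frac{E_m}{e_m},\qquad y=\frac{g(k)E_{m-1}}{e_m},\qquad \frac{g(k+1)E_{m-1}}{e_m},\qquad \frac{g(k)g(k+1)E_{m-2}}{e_m}.$$

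Subtracting the third from the second gives $N(k)=G(k)-G(k+1)=q(k)\,y$, which completes (8).

Newton's inequality $E_{m-2}E_m\le E_{m-1}^2$ says that the events $k\in A$ and $k+1\in A$ are negatively correlated. Hence

$$G(k)\,[1-G(k+1)]\le y\le G(k),$$

and (9) follows. This calculation also applies to any positive $g$ on a finite set $\{1,\dots,L\}$ with $L>m$, if we define $q(k)=1-g(k+1)/g(k)$ for $k<L$.

*Existence.* We use the following theorem of Chen, Dempster and Liu [14]. Given $L$ numbers in $(0,1)$ with sum $m$, there are positive weights on $\{1,\dots,L\}$ such that the product law on $m$-element subsets has these numbers as its inclusion probabilities.

Apply it to $s_LG(1),\dots,s_LG(L)$ for large $L$. Call the weights $g_L$, normalize $g_L(1)=1$, and set $g_L(k)=0$ for $k>L$. The preceding calculation gives

$$h(k)\le q_L(k)\le\frac{h(k)}{1-s_LG(k+1)},\qquad 1\le k<L .$$

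A subsequence of $q_L$ converges pointwise to some $q$ satisfying (9). The upper bound in (9) is less than 1, because $N(k)<G(k)[1-G(k+1)]$ for $k\ge1$. So $q$ defines a sequential rule.

The lower bound gives $g_L(k)\le G(k)/G(1)$, which is summable. By dominated convergence, the product laws converge to the one in (8). Its inclusion probabilities are therefore $G(k)$.

*Uniqueness.* Let $g$ and $\tilde g$ generate the same $G$. From (8) and (9),

$$G(1)\,g(k)\le G(k)\le g(k)\,\frac{e_{m-1}}{e_m},$$

and the corresponding bounds hold for $\tilde g$. Thus $u=\ln(\tilde g/g)$ is bounded. Since $\ln[\tilde\rho(A)/\rho(A)]$ equals $\sum_{k\in A}u(k)$ plus a constant,

$$\sum_A\big[\tilde\rho(A)-\rho(A)\big]\ln\frac{\tilde\rho(A)}{\rho(A)}=\sum_{k\ge1}\big[G(k)-G(k)\big]u(k)=0 .$$

Every term on the left is nonnegative, so $\tilde\rho=\rho$. Comparing sets that differ in one element shows that $u$ is constant. Finally, $u(1)=0$. ∎

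### Scale-free examples

Take $q(k)=(\gamma-1)/(a+k)$ with constants $\gamma>2$ and $a>\gamma-2$. This has the form of the deactivation probability in Ref. [1], but the numerator no longer fluctuates. Then

$$g(k)=\frac{\Gamma(a+1)\,\Gamma(a+k+1-\gamma)}{\Gamma(a+2-\gamma)\,\Gamma(a+k)} .$$

Since $0\le e_{m-1}-e_{m-1}^{(k,k+1)}\le[g(k)+g(k+1)]\,e_{m-2}\to0$, Eq. (8) gives

$$N(k)\sim\frac{(\gamma-1)\,\Gamma(a+1)}{\Gamma(a+2-\gamma)}\,\frac{e_{m-1}}{e_m}\;k^{-\gamma}. \tag{10}$$

The exponent is exactly $\gamma$ for every $m$. Conversely, (9) shows that a tail $N(k)\sim\mathrm{const}\cdot k^{-\gamma}$ forces $q(k)\sim(\gamma-1)/k$. For sequential rules, inverse-degree forgetting is thus necessary for such a power law.

A closed form is obtained for $q(k)=(2k+1)/(k+1)^2$. Here $g(k)=k^{-2}$, and Euler's product for $\sinh$ gives $e_m=\pi^{2m}/(2m+1)!$. Indicating the dependence on $m$ by a subscript, the product law satisfies

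$$G_m(k)=\frac{e_{m-1}}{e_m}\,g(k)\,[1-G_{m-1}(k)]=\frac{2m(2m+1)}{\pi^2k^2}\,[1-G_{m-1}(k)]$$

for $k\ge1$, with $G_0(k)=0$. Two integrations by parts show that the solution is

$$G_m(k)=(2m+1)\int_0^1(1-x)^{2m}\cos(\pi kx)\,dx . \tag{11}$$

By (8), its tail is $N(k)\sim4m(2m+1)/(\pi^2k^3)$.

### Truncated networks

All these distributions survive the removal of the oldest nodes, a property stressed in Ref. [1]. After $t$ steps, delete the oldest fraction $\Delta<1$ of the nodes. The remaining in-degrees are unchanged, since links point from younger to older nodes.

Up to $O(m)$ exceptions, the remaining nodes are those deactivated between steps $\Delta t$ and $t$. By the ergodic theorem, almost surely $(1-\Delta)\,tN(k)+o(t)$ of them have in-degree $k$. The truncated network therefore has the same limiting distribution $N$.

## Linear preferential attachment

In the stationary regime, nodes of current in-degree $k$ together receive $G(k+1)$ links per step on average. They form a fraction $N(k)$ of the network. The attachment rate per node at time $t$, measured as the ratio of these long-time averages, is $\Pi(k)=f(k)/t$, with

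$$f(k)=\frac{G(k+1)}{N(k)}=\frac1{h(k)}-1 . \tag{12}$$

By Theorems 1 and 2, a positive kernel $f$ is realized by either family of rules if and only if

$$\sum_{k\ge1}\ \prod_{j=0}^{k-1}\frac{f(j)}{1+f(j)}=m .$$

Consider the linear kernel $f(k)=(a+k)/(\gamma-1)$, with $a>0$ and $\gamma>2$. It corresponds to the Waring distribution

$$N(k)=(\gamma-1)\,\frac{\Gamma(a+\gamma-1)\,\Gamma(a+k)}{\Gamma(a)\,\Gamma(a+\gamma+k)} . \tag{13}$$

Its tail obeys $(\gamma-2)\,G(k+1)=(a+k)G(k)-(a+k+1)G(k+1)$. Summing over $k\ge0$ shows that its mean is $a/(\gamma-2)$. It is therefore admissible precisely when $\gamma=2+a/m$.

Consequently, for every $m\ge1$ and $a>0$, there are weights of order $1/k$ for which the two mean-field predictions of Ref. [1],

$$\gamma=2+\frac am,\qquad \Pi(k)\propto a+k ,$$

hold exactly, the second for all $k\ge0$. For $a=m$, Eq. (13) becomes $2m(m+1)/[d(d+1)(d+2)]$ in terms of the total degree $d=m+k$. This is the exact distribution of the Barabási–Albert model [3,4].

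## Age distribution

In each step, a node of age $\tau\ge1$ receives a link if and only if $\tau\in A$. The fraction of new links that go to nodes of age $\tau$ is therefore

$$H(\tau)=\frac{G(\tau)}{m}. \tag{14}$$

For the distribution (13), it is proportional to $\Gamma(a+\tau)/\Gamma(a+\gamma-1+\tau)$ and decays as $\tau^{1-\gamma}$.

Theorems 1 and 2 identify all attainable age profiles. They are the strictly decreasing probability distributions on $\tau\ge1$ with $H(1)<1/m$. Any such aging curve can be fitted exactly, and it then fixes the degree distribution through $N(k)=m[H(k)-H(k+1)]$ for $k\ge1$. On the other hand, no stationary rule can reproduce the initial rise of the citation rate seen in the data of Ref. [1].

## Clustering coefficient

Let $m\ge2$ and regard links as undirected. The clustering coefficient $C$ is the average, over nodes, of the fraction of pairs of neighbors that are linked [16].

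The active nodes always form a clique. Consider a non-initial node of in-degree $k$. Its $m$ older neighbors share $m(m-1)/2$ links, and each of its $k$ younger neighbors sends $m-1$ links to its other neighbors. As found in Ref. [7], its local clustering is therefore

$$c(k)=\frac{(m-1)(m+2k)}{(m+k)(m+k-1)}=(m-1)\Big[\frac m{m+k}-\frac{m-2}{m+k-1}\Big]. \tag{15}$$

Since $c$ is bounded, the clustering coefficient converges almost surely to $C=\sum_kN(k)c(k)$. The one-dimensional lattice with the same mean degree has

$$C_0=c(m)=\frac{3(m-1)}{2(2m-1)} .$$

**Theorem 3.** *Every stationary rule has $C_0<C<1$. Conversely, let $\gamma>2$ and $C_0<C^*<1$. Then there is a weighted rule with $w(k)$ of order $1/k$, and also a sequential rule, for which $N(k)\sim\mathrm{const}\cdot k^{-\gamma}$ and $C=C^*$.*

*Proof.* The upper bound follows from $c(0)=1$ and $c(k)<1$ for $k\ge1$. For the lower bound, apply the identity

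$$\frac1x=\frac1{x_0}-\frac{x-x_0}{x_0^2}+\frac{(x-x_0)^2}{x\,x_0^2}$$

to the two fractions on the right of (15), with $x_0=2m$ and $x_0=2m-1$ respectively. In both cases $x-x_0=k-m$, so the linear terms average to zero. What remains is

$$C=C_0+\frac{m-1}{4m(2m-1)^2}\sum_{k\ge0}N(k)\,(k-m)^2\,\frac{(4m+1)k+5m-1}{(m+k)(m+k-1)} . \tag{16}$$

Every term with $k\ne m$ is positive.

For the converse, let $V_\nu$ be the distribution (13) with exponent $\gamma$ and mean $\nu$, that is, with $a=(\gamma-2)\nu$. Let $\delta_k$ be the point mass at $k$. For $0<\varepsilon<1$, define

$$N_-=(1-\varepsilon)\,\delta_m+\varepsilon V_m,\qquad N_+=(1-\varepsilon)\,\delta_0+\varepsilon V_{m/\varepsilon}.$$

Both are admissible and have exponent $\gamma$. The clustering of $N_-$ is at most $C_0+\varepsilon$, and that of $N_+$ is at least $1-\varepsilon$. Since $C$ is linear in $N$, for small $\varepsilon$ some mixture of the two has $C=C^*$. Theorems 1 and 2 provide the rules. ∎

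Equation (16) proves, for every stationary rule and every $m\ge2$, the observation of Ref. [1] that deactivation networks are more clustered than lattices. Their value $5/6$ is recovered from the Barabási–Albert distribution, for which (15) gives

$$C=\frac43-2m^2(m^2-1)\sum_{d\ge m}\frac1{(d-1)\,d^2\,(d+1)(d+2)}\ \longrightarrow\ \frac56\qquad(m\to\infty).$$

The distributions $N_+$ exceed this value at the same mean degree and the same exponent. They do so by leaving many nodes without incoming links. Their attachment rate is still exactly linear for all $k\ge1$.

## Conclusions

At any finite number $m$ of active nodes, the growth and deactivation mechanism generates precisely the in-degree distributions with full support and mean $m$. This replaces a single approximate power law by an exact description of everything the stationary mechanism can produce in degree distribution, attachment rate, aging and clustering. The sequential rule adds an explicit solution for all $m$, with parameters that are uniquely determined by the degree distribution.

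Some limitations remain. We have not shown that the weights in Theorem 1 are unique, and we do not give the degree distribution for the particular weights $1/(a+k)$. The networks also keep the chain-like geometry described in Ref. [8]. The state $\{1,\dots,m\}$ recurs with positive frequency, and at each visit its $m$ nodes separate all earlier nodes from all later ones. The diameter therefore grows linearly for every stationary rule, and short distances require a further ingredient, such as the random links of Ref. [7].
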